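\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Time-dependent delta-interactions in 1D:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $i\partial_tu=-\partial_x^2u+\alpha(t)\delta u$ is studied on the
line. Hmidi, Mantile and Nier proved with paraproducts that it is well posed in
$H^1$ and generates a unitary dynamics when $\alpha\in H^{1/4}_{loc}$, and that
it has strong solutions when $\alpha\in H^{3/4}_{loc}$. Their theorem is given
here a short self-contained proof, built on the damped Abel operator
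$(\lambda+\partial_t)^{-1/2}$. A single Neumann series serves for all the
statements and for arbitrarily long times. Sharp time cut-offs are controlled by
the causality and coercivity of the same operator.
\end{abstract}

\noindent\textit{keywords:} Point interactions, non-autonomous Schr\"odinger
equations, Abel integral equations.

\section{Introduction}

This note deals with a quantum particle on the line which interacts with the
origin through a coupling that varies in time. For $\beta\in\R$, the Hamiltonian
$H_\beta=-\frac{d^2}{dx^2}+\beta\delta$ acts as $-\frac{d^2}{dx^2}$ away from
$0$ and is selfadjoint on
\[
D(H_\beta)=\left\{\psi\in H^2(\R\setminus\{0\})\cap H^1(\R):\
\psi'(0^+)-\psi'(0^-)=\beta\psi(0)\right\},
\]
see \cite{AGHH}. Given a real valued function $\alpha$, the Cauchy problem
\begin{equation}\label{cauchy}
i\partial_tu=H_{\alpha(t)}u,\qquad u(0)=u_0,
\end{equation}
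has two integral forms. A continuous $H^1$-valued function $u$ is a \emph{mild}
solution if
\begin{equation}\label{mild}
u(t)=e^{it\Delta}u_0-i\int_0^t\alpha(s)u(s,0)\,e^{i(t-s)\Delta}\delta\,ds,
\end{equation}
and a \emph{weak} solution if
\begin{equation}\label{weak}
u(t)=u_0-i\int_0^t\big(-\Delta u(s)+\alpha(s)u(s,0)\delta\big)\,ds,
\end{equation}
both integrals being taken in $H^{-1}$. The problem is \emph{weakly well-posed}
if each $u_0\in H^1$ has exactly one weak solution and $u_0\mapsto u$ is
continuous from $H^1$ to $C([-T,T];H^1)$ for every $T$. One wants to know how
rough $\alpha$ may be if a unitary evolution is to exist, and if \eqref{cauchy}
is to hold in $L^2$.

The abstract theories of Kisy\'nski \cite{Kis} and Kato \cite{Kato} ask for at
least one derivative of $\alpha$. Point interactions also allow a reduction to a
scalar Volterra equation, used by Sayapova and Yafaev \cite{SY} in dimension three
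and by Adami and Teta \cite{AT} for nonlinear couplings in dimension one. In this
way Hmidi, Mantile and Nier \cite{HMN} reached the exponents $1/4$ and $3/4$.
Their proof runs three short-time contractions, in $H^{1/4}$, $H^{3/4}$ and
$H^{3/4+\varepsilon}$. It obtains continuity in time by regularizing $\alpha$
twice, which requires Lipschitz dependence on $\alpha$. Products and cut-offs are
handled with Besov spaces and Bony's decomposition.

The closest later work is that of Cacciapuoti, Mantile and Posilicano \cite{CMP},
who construct strong solutions without paraproducts for the related
$\delta'$-interaction with an $H^{3/4}$ coefficient. They solve the Volterra
equation in $L^2$ by resolvent theory and then bootstrap three times, quoting
theorems on multipliers and on extension by zero. Harrop-Griffiths, Killip and
Vi\c{s}an \cite{HKV} treat the cubic point nonlinearity in $L^2$ by Strichartz
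estimates.

The purpose of this note is to derive the whole of \cite[Theorem~1.2]{HMN} from
elementary Fourier analysis. The statement is as follows.

\begin{theorem}\label{main}
Let $\alpha\in H^{1/4}_{loc}(\R)$ be real valued.

\noindent\textbf{1)} For every $u_0\in H^1(\R)$, equation \eqref{mild} has exactly
one solution $u\in C(\R;H^1(\R))$. It satisfies
$i\partial_tu-\alpha(t)u(t,0)\delta\in C(\R;H^{-1}(\R))$, and \eqref{cauchy} is
weakly well-posed.

\noindent\textbf{2)} The solution operators of \eqref{mild} extend to a strongly
continuous unitary dynamical system $U(t,s)$ on $L^2(\R)$.

\noindent\textbf{3)} If $\alpha\in H^{3/4}_{loc}(\R)$ and
$u_0\in D(H_{\alpha(0)})$, then $u\in C^1(\R;L^2(\R))$, and for every $t\in\R$ one
has $u(t)\in D(H_{\alpha(t)})$ and $i\partial_tu(t)=H_{\alpha(t)}u(t)$.
\end{theorem}

Three points make the proof short.
\begin{itemize}
\item The unknown is the trace $y=u(\cdot,0)$ rather than the charge $\alpha y$.
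The trace lies in $H^{3/4}_{loc}$ as soon as $\alpha\in H^{1/4}_{loc}$. Hence 3)
needs no further fixed point or bootstrap, only an integration by parts.
\item A weight $e^{-\lambda t}$ turns the Abel operator into a small Fourier
multiplier. The scalar equation is then solved on any $[0,T]$ in one step.
\item This multiplier is causal and coercive, which bounds the sharp cut-offs on
$H^{\pm1/4}$ in one line, see \eqref{oneline}. Their strong continuity gives the
time continuity of $u$ and $\partial_tu$, so $\alpha$ is never regularized.
\end{itemize}

\begin{remark}\rm
The separate ingredients have earlier sources, although all are proved below.
The change of variable in Lemma~\ref{J} and formula \eqref{strong} appear in
\cite{HMN}, and Lemma~\ref{J}-b) is a form of the local smoothing effect
\cite{KPV}. The trace is also the unknown in \cite{AT}. Exponential weights go
back to Bielecki \cite{Bie}. The product law and the boundedness of cut-offs are
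classical \cite{Str}. The proof given for the latter is the idea behind the
sufficiency half of the Helson--Szeg\H{o} theorem \cite{HS}, written in the time
variable. The sign of the Abel kernel is used for another purpose in
\cite[Section~3]{HKV}.
\end{remark}

Throughout, $\jb\tau=(1+\tau^2)^{1/2}$ and, in time as well as in space,
\[
\widehat g(\tau)=\int_\R e^{-i\tau t}g(t)\,dt,\qquad
\|g\|_{H^\nu}^2=\frac1{2\pi}\int_\R\jb\tau^{2\nu}|\widehat g(\tau)|^2\,d\tau .
\]
The product $(g,h)=\int g\bar h$ extends to the duality between $H^\nu$ and
$H^{-\nu}$. Elements of $H^\nu_{loc}$ with $\nu>1/2$ are identified with
continuous functions. The constants implied by $\lesssim$ may depend on $\alpha$,
on the time interval and on fixed smooth cut-offs, but not on $u_0$.

\section{Proof of Theorem~\ref{main}}

The proof uses a product law and a property of cut-offs. These are Lemmas
\ref{product} and \ref{cutoff}, established in the appendices.

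\subsection{Preliminary remarks}\label{prelim}

\begin{itemize}
\item By the jump formula, a function $\psi\in H^1$ satisfies
\begin{equation}\label{domain}
\psi\in D(H_\beta)\iff-\Delta\psi+\beta\psi(0)\delta\in L^2,
\end{equation}
and this distribution is then $H_\beta\psi$.

\item Mild and weak solutions coincide. Indeed, let $u$ be continuous in $H^1$, so
that $\alpha u(\cdot,0)\in L^2_{loc}$, and let $\Pi_N$ be the projection on the
frequencies $|\xi|\le N$. Since $\Delta$ is bounded on the range of $\Pi_N$, the
images of \eqref{mild} and \eqref{weak} under $\Pi_N$ are equivalent for each $N$,
by variation of constants.

\item For a solution $u$, the projected equation gives
\[
\|\Pi_Nu(t)\|_{L^2}^2-\|\Pi_Nu_0\|_{L^2}^2
=2\,\mathrm{Im}\int_0^t\alpha(s)\,u(s,0)\,\overline{(\Pi_Nu)(s,0)}\,ds .
\]
As $N\to\infty$, $(\Pi_Nu)(s,0)$ converges boundedly to $u(s,0)$. Since $\alpha$
is real,
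\begin{equation}\label{mass}
\|u(t)\|_{L^2}=\|u_0\|_{L^2}.
\end{equation}
By linearity, solutions are unique on any interval containing $0$.

\item The function $\overline{u(-t)}$ solves the problem with coupling
$\alpha(-t)$ and datum $\overline{u_0}$, and solutions on nested intervals agree.
It is therefore enough to construct $u$ on $[0,T]$ for an arbitrary $T>0$. Fix
such a $T$, and a real $\chi\in C_0^\infty(\R)$ equal to $1$ on $[0,T]$.
\end{itemize}

\subsection{Scalar equation for the trace}

For a compactly supported distribution $g$ of the time variable, define a
distribution $Jg$ of the space variable by $\widehat{Jg}(\xi)=\widehat g(-\xi^2)$.
When $g$ is integrable,
\[
Jg=\int_\R g(s)\,e^{-is\Delta}\delta\,ds .
\]
For $u_0\in H^1$, let $f(t)=(e^{it\Delta}u_0)(0)$ be the trace of the free
solution.

\begin{lemma}\label{J}
\textbf{a)} For $m\in\R$ and $g$ supported in a fixed compact interval,
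$\|Jg\|_{H^m}\lesssim\|g\|_{H^{(2m-1)/4}}$.

\noindent\textbf{b)} For $m\in\{0,1\}$ and real $\varphi\in C_0^\infty(\R)$,
$\|\varphi f\|_{H^{(2m+1)/4}}\lesssim\|u_0\|_{H^m}$.
\end{lemma}

\noindent\textbf{Proof: a)} The substitution $\tau=\xi^2$ gives
\[
\int_{|\xi|\ge1}\jb\xi^{2m}|\widehat g(-\xi^2)|^2\,d\xi
=\int_1^\infty\frac{(1+\tau)^m}{\sqrt\tau}\,|\widehat g(-\tau)|^2\,d\tau
\lesssim\|g\|^2_{H^{(2m-1)/4}} .
\]
For $|\xi|\le1$, write $\widehat g(-\xi^2)=(g,\rho\,e^{-it\xi^2})$ with
$\rho\in C_0^\infty$ equal to $1$ near the given interval. These test functions
are uniformly bounded in each Sobolev space, so
$|\widehat g(-\xi^2)|\lesssim\|g\|_{H^{(2m-1)/4}}$.

\noindent\textbf{b)} Since $f(t)=(u_0,e^{-it\Delta}\delta)$, part a) with index
$-m$ gives, for all $g\in C_0^\infty$,
\[
|(\varphi f,g)|=|(u_0,J(\varphi g))|\lesssim\|u_0\|_{H^m}\|g\|_{H^{-(2m+1)/4}} .
\]
The claim follows by duality.\qed

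For $t>0$ one has $(e^{it\Delta}\delta)(x)=e^{-i\pi/4}(4\pi t)^{-1/2}e^{ix^2/4t}$.
If $q\in L^1(0,T)$, then $\int_0^t|q(s)|(t-s)^{-1/2}ds$ is finite for almost every
$t\in[0,T]$. For such $t$, Fubini's theorem and dominated convergence show that
the Duhamel term with source $q\delta$ is continuous in $x$, and that
\begin{equation}\label{trace}
\Big(i\int_0^tq(s)\,e^{i(t-s)\Delta}\delta\,ds\Big)\Big|_{x=0}
=\kappa\int_0^t\frac{q(s)\,ds}{\sqrt{\pi(t-s)}},\qquad
\kappa=\tfrac12e^{i\pi/4}.
\end{equation}
The equation to be solved for $y=u(\cdot,0)$ is thus
\begin{equation}\label{abel}
y(t)=f(t)-\kappa\int_0^t\frac{\alpha(s)y(s)}{\sqrt{\pi(t-s)}}\,ds
\qquad\text{for a.e. }t\in[0,T].
\end{equation}
For $\lambda\ge1$ and $g\in L^2(\R)$, introduce the damped Abel operator
\begin{equation}\label{K}
K_\lambda g(t)=\int_{-\infty}^t\frac{e^{-\lambda(t-s)}}{\sqrt{\pi(t-s)}}\,g(s)\,ds,
\qquad
\widehat{K_\lambda g}(\tau)=(\lambda+i\tau)^{-1/2}\,\widehat g(\tau),
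\end{equation}
with the principal square root. From $|\lambda+i\tau|\ge\max(\lambda,\jb\tau)$ it
follows that
\begin{equation}\label{gain}
\|K_\lambda g\|_{H^{\nu+1/2-\theta}}\le\lambda^{-\theta}\|g\|_{H^\nu},
\qquad0\le\theta\le\tfrac12 .
\end{equation}

\begin{proposition}\label{scalar}
If $\alpha\in H^{1/4}_{loc}$ and $u_0\in H^1$, then \eqref{abel} has a solution
$y\in H^{3/4}(\R)$ with $\|y\|_{H^{3/4}}\lesssim\|u_0\|_{H^1}$.
\end{proposition}

\noindent\textbf{Proof:} By Lemma~\ref{cutoff}, the function
$a=1_{[0,T]}\alpha=1_{[0,T]}\chi\alpha$ belongs to $H^{1/4}(\R)$. Consider on the
whole line the equation
\begin{equation}\label{damped}
z+\kappa K_\lambda(az)=\chi e^{-\lambda t}f .
\end{equation}
Its right-hand side is in $H^{3/4}$ by Lemma~\ref{J}-b). Estimate \eqref{gain}
with $\theta=1/8$ and Lemma~\ref{product} give, with an absolute constant $C$,
\[
\|K_\lambda(az)\|_{H^{5/8}}\le\lambda^{-1/8}\|az\|_{H^{1/4}}
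\le C\lambda^{-1/8}\|a\|_{H^{1/4}}\|z\|_{H^{5/8}} .
\]
Fix $\lambda$ so large that $C\lambda^{-1/8}\|a\|_{H^{1/4}}\le1$. As
$|\kappa|=1/2$, the Neumann series solves \eqref{damped} in $H^{5/8}$, with
$\|z\|_{H^{5/8}}\lesssim\|u_0\|_{H^1}$. Then \eqref{damped} and \eqref{gain} with
$\theta=0$ yield
\[
\|z\|_{H^{3/4}}\le\|\chi e^{-\lambda t}f\|_{H^{3/4}}+\|az\|_{H^{1/4}}
\lesssim\|u_0\|_{H^1}.
\]
Multiplying \eqref{damped} by $e^{\lambda t}$ shows that $y=\chi e^{\lambda t}z$
satisfies \eqref{abel}.\qed

\subsection{Construction and regularity of $u$}

For $t\in[0,T]$, let $Q_t=P_t-P_0$ be the multiplication by $1_{[0,t]}$, defined
on $H^{\pm1/4}$ by Lemma~\ref{cutoff}. By density, $Q_tg$ is supported in $[0,t]$.
Lemmas \ref{cutoff} and \ref{J}-a) therefore show that the map
$g\mapsto(t\mapsto JQ_tg)$ is bounded
\begin{equation}\label{source}
\text{from }H^{1/4}\text{ to }C([0,T];H^1)\quad\text{and}\quad
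\text{from }H^{-1/4}\text{ to }C([0,T];L^2).
\end{equation}

\noindent\textbf{Proof of 1):} Take $y$ from Proposition~\ref{scalar} and set
\begin{equation}\label{defu}
q=\chi\alpha\,y,\qquad u(t)=e^{it\Delta}\big(u_0-iJQ_tq\big),\quad0\le t\le T .
\end{equation}
Lemma~\ref{product} gives $\|q\|_{H^{1/4}}\lesssim\|u_0\|_{H^1}$. By
\eqref{source}, $u\in C([0,T];H^1)$ and $\|u(t)\|_{H^1}\lesssim\|u_0\|_{H^1}$. By
\eqref{trace} and \eqref{abel}, $u(t,0)=y(t)$ for almost every $t\in[0,T]$, hence
for all of them since both sides are continuous. So $q=\alpha u(\cdot,0)$ on
$[0,T]$, and \eqref{defu} is equation \eqref{mild}.

According to Section~\ref{prelim}, $u$ extends to $\R$ and is the only mild or
weak solution. It depends linearly on $u_0$, so the bound above gives continuous
dependence. Finally, \eqref{weak} shows that
$i\partial_tu-\alpha(t)u(t,0)\delta=-\Delta u\in C(\R;H^{-1})$.\qed

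\noindent\textbf{Proof of 2):} By translation, 1) applies with any initial time
$s$. Let $U(t,s):H^1\to H^1$ be the solution operator. Uniqueness gives
$U(s,s)=\mathrm{Id}$ and $U(t,r)U(r,s)=U(t,s)$. By \eqref{mass}, these operators
extend to isometries of $L^2$ obeying the same identities. They are invertible,
hence unitary. The map $t\mapsto U(t,0)$ is strongly continuous on $L^2$, by 1)
and the density of $H^1$. Products and inverses of unitary operators preserve
strong convergence, so $U(t,s)=U(t,0)U(s,0)^{-1}$ is strongly continuous in
$(t,s)$.\qed

\noindent\textbf{Proof of 3):} Both $\chi\alpha$ and $y$ now lie in $H^{3/4}$. By
Lemma~\ref{product}, the same function $q$ belongs to $H^{3/4}$, so
$q'\in H^{-1/4}$. For $g\in C_0^\infty(\R)$, an integration by parts gives
\[
i\Delta JQ_tg=-\int_0^tg(s)\,\partial_s\big(e^{-is\Delta}\delta\big)\,ds
=JQ_tg'+g(0)\delta-g(t)e^{-it\Delta}\delta .
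\]
By \eqref{source}, the first and last members depend continuously on
$g\in H^{3/4}$ with values in $H^{-1}$, so they also agree for $g=q$. Insert this
in \eqref{defu}, and use $q(t)=\alpha(t)u(t,0)$ together with \eqref{domain} for
$u_0$. For every $t\in[0,T]$, the result is
\begin{equation}\label{strong}
-\Delta u(t)+\alpha(t)u(t,0)\delta
=e^{it\Delta}\big(H_{\alpha(0)}u_0+JQ_tq'\big).
\end{equation}
The right-hand side is in $C([0,T];L^2)$ by \eqref{source}. Since $T$ is arbitrary
and time can be reversed, the left-hand side is in $C(\R;L^2)$. Now \eqref{domain}
gives $u(t)\in D(H_{\alpha(t)})$ for all $t$, and \eqref{weak} gives
$u\in C^1(\R;L^2)$ with $i\partial_tu=H_{\alpha(t)}u$.\qed

\begin{remark}\rm
Equation \eqref{mild} remains valid for $u(t)=U(t,0)u_0$ when $u_0$ is only in
$L^2$. Indeed, \eqref{gain} and the Sobolev embedding $H^{1/4}\subset L^4$ give
\[
\|K_\lambda(az)\|_{H^{1/4}}\le\lambda^{-1/4}\|az\|_{L^2}
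\le C\lambda^{-1/4}\|a\|_{H^{1/4}}\|z\|_{H^{1/4}} .
\]
For large $\lambda$, \eqref{damped} and Lemma~\ref{J}-b) with $m=0$ then imply
$\|z\|_{H^{1/4}}\lesssim\|u_0\|_{L^2}$. So the trace $u_0\mapsto u(\cdot,0)$
extends to a bounded map from $L^2(\R)$ to $L^4(0,T)$, and \eqref{mild} passes to
the limit in $H^{-1}$.
\end{remark}

\appendix

\section{A product law}

\begin{lemma}\label{product}
If $0\le\nu\le r$ and $r>1/2$, then
$\|gh\|_{H^\nu}\le C_{\nu,r}\|g\|_{H^\nu}\|h\|_{H^r}$.
\end{lemma}

\noindent\textbf{Proof:} Put $A=\jb\sigma$ and $B=\jb{\tau-\sigma}$. Since
$\jb\tau\le2\max(A,B)$,
\[
\jb\tau^\nu A^{-\nu}B^{-r}\le2^\nu\min(A,B)^{-r},
\]
which is bounded in $L^2(d\sigma)$ uniformly in $\tau$. By the Cauchy--Schwarz
inequality,
\[
\jb\tau^{2\nu}\,|(\widehat g*\widehat h)(\tau)|^2\le
C\int_\R A^{2\nu}|\widehat g(\sigma)|^2\,B^{2r}|\widehat h(\tau-\sigma)|^2\,d\sigma .
\]
Integration in $\tau$ concludes the proof.\qed

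With duality, this contains the fact, used freely above, that multiplication by a
$C_0^\infty$ function is bounded on every $H^\nu$.

\section{Sobolev continuity of cut-offs}

\begin{lemma}\label{cutoff}
Let $P_t$ be the multiplication by $1_{(-\infty,t]}$ on $L^2(\R)$. It maps
$H^{1/4}$ into itself and extends by density to $H^{-1/4}$, in both cases with
norm at most $\sqrt2$. On both spaces, $t\mapsto P_t$ is strongly continuous.
\end{lemma}

\noindent\textbf{Proof:} Let $g\in L^2$ and $h=P_tg$. Two properties of $K_1$ can
be read from \eqref{K}. It is causal: $K_1h=K_1g$ on $(-\infty,t]$, where $h$ is
supported. It is coercive: its symbol has modulus $\jb\tau^{-1/2}$ and argument in
$(-\pi/4,\pi/4)$. Hence
\begin{equation}\label{oneline}
\tfrac1{\sqrt2}\|h\|_{H^{-1/4}}^2\le\mathrm{Re}\,(K_1h,h)=\mathrm{Re}\,(K_1g,h)
\le\|g\|_{H^{-1/4}}\|h\|_{H^{-1/4}} .
\end{equation}
This is the bound on $H^{-1/4}$. As $P_t$ is symmetric on $L^2$, the bound on
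$H^{1/4}$ follows by duality.

The bounds are uniform in $t$, so it suffices to check continuity for
$g\in C_0^\infty$ and in the stronger norm. The Fourier transform of
$(P_t-P_{t'})g$ tends to $0$ pointwise as $t'\to t$. One integration by parts
bounds it by $C_g\jb\tau^{-1}$. Since $\jb\tau^{1/2-2}$ is integrable, dominated
convergence gives $\|(P_t-P_{t'})g\|_{H^{1/4}}\to0$.\qed

\end{document}
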